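\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sZ}{\mathsf{Z}}

\title{Scaling Does Not Remove the Need for Nondeterminism\\ in the Self-Assembly of Planar Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system in Winfree's abstract Tile Assembly Model (aTAM) is \emph{directed} if it has only one terminal assembly. Directed systems are known to fail at two exacting tasks: some shapes cannot be reproduced by them cell for cell, and no single tile set can simulate the dynamics of all directed systems while staying directed (FOCS 2016). Neither result excludes that nondeterminism is dispensable when we only want the final shape, are willing to magnify it, and do not care in what order it grows.

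We prove that it is not dispensable, in the standard two-dimensional model. First, there is a planar shape that strictly self-assembles at temperature 2, but such that no directed system, with any tile set, seed and temperature, ends within bounded distance of any magnification of it. Second, for every $k$ there is a directed system with $O(k)$ tile types whose shape requires at least $k$ tile types in a directed system at every scale, although one fixed undirected tile set builds all of these shapes at scale. So directed systems have no universal tile set even when simulation is required to preserve only the terminal shape. In both results, a system that escapes the lower bound must have continuum many terminal assemblies. The proofs show how a static shape can force two parts of an assembly to grow concurrently, and combine the Hales--Jewett theorem with the nonplanarity of $K_{3,3}$.
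\end{abstract}

\section{Introduction}

In self-assembly, a designer chooses the parts and has no control over the order in which they come together. The usual response is to design systems in which the order does not matter. In the abstract Tile Assembly Model (aTAM) \cite{Winf98}, where square tiles attach one at a time to a growing seed, such systems are called \emph{directed}: every order of attachment puts the same tile in each location. A designer who only wants a shape could be more liberal, and let two tiles race for a location as long as the shape comes out the same. This paper asks whether such races ever help once the shape may be magnified.

For finite shapes they essentially do not. Soloveichik and Winfree \cite{SolWin07} showed that when scale is free, the number of tile types needed is determined up to constant factors by Kolmogorov complexity, and directed systems attain the bound. For infinite shapes there are two earlier results. Bryans, Chiniforooshan, Doty, Kari and Seki \cite{Bryans} found a shape that self-assembles, but not in a directed system. Their argument concerns the glues on a line of width one, so it needs the shape exactly and at scale 1. Hendricks, Patitz and Rogers \cite{HPR} allowed scaling. The aTAM has a tile set that simulates every system at some scale \cite{IUSA}, and they proved that no such tile set can stay directed whenever the simulated system is. Their argument needs the simulator to reproduce every order in which the original can grow. The phenomenon is sensitive to the model, since directed universal tile sets do exist in three dimensions \cite{HKPS} and under synchronous attachment \cite{Rhythm}.

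A system that is responsible only for a scaled final shape has much more freedom than a simulator. It may build one part, wait until that part is complete, and then build the next around it. It may send messages along the edges of the shape, and it may learn that something is absent by trying to grow through it. These are the ordinary ways of eliminating a race, and one might expect them always to work.

We show that they do not. Theorem~\ref{thm:infty} gives a planar shape that self-assembles but that no directed system builds at any scale, even up to an arbitrary bounded error. Theorem~\ref{thm:k} shows that among shapes that \emph{are} built by directed systems, scaling may save no more than a constant factor in tile types, so that no tile set builds them all in directed fashion. The first theorem implies the infinite-shape theorem of \cite{Bryans}, and the second implies the main theorem of \cite{HPR}. Neither refers to dynamics or to a representation function. A non-universality theorem that uses only terminal shapes was previously proved for temperature 1 by Meunier and Woods \cite{MW}; ours hold at every temperature.

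We use several earlier ideas. From \cite{HPR} comes the local obstruction: two probes that must nearly touch, and an arm that must carry much information between them. So does the observation that growth which crosses a probe in a directed system completes that probe, which underlies Lemma~\ref{lem:pinch}. Lemma~\ref{lem:splice} is a form of the Window Movie Lemma of \cite{Coop} for many windows, and that paper also uses a flag to witness that two arms have met. The planter follows \cite{LLPS}. The new ingredient is a way to make a shape alone force both concurrency and ignorance on every system that builds it.

Section~\ref{sec:prelims} contains definitions and Section~\ref{sec:main} the results. Sections~\ref{sec:ov-sys} and~\ref{sec:ov-proof} outline the construction and the lower bound, Sections~\ref{sec:sys} and~\ref{sec:proof} give them in detail, and Section~\ref{sec:tech} proves two technical lemmas.

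\section{Preliminaries}\label{sec:prelims}

\subsection{The abstract Tile Assembly Model}

A \emph{tile type} has a glue on each of its four sides, and each glue has a nonnegative integer strength. A \emph{configuration} is a partial map from $\Z^2$ to a finite set of tile types. We regard it as a set of placed tiles, and use the same letter for the locations it occupies when no confusion can arise. Configurations \emph{agree} if they have the same tile wherever both are defined. Adjacency and paths refer to the four grid directions. Adjacent tiles \emph{bind} when their facing glues are equal, with the strength of that glue.

A \emph{system} $(U,\sigma,\tau)$ consists of a finite tile set $U$, a \emph{temperature} $\tau\ge1$, and a finite \emph{seed} configuration $\sigma$ that cannot be split without breaking bonds of total strength at least $\tau$. A tile \emph{can attach} to a configuration at an empty location if it binds there with total strength at least $\tau$. An assembly is \emph{producible} if it arises from $\sigma$ by a finite or infinite sequence of attachments, and \emph{terminal} if it is producible and no tile can attach to it. The system \emph{strictly self-assembles} $X\subseteq\Z^2$ if every terminal assembly occupies exactly $X$. It is \emph{directed} if it has one terminal assembly.

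We use the following standard facts (see \cite{Bryans}). Every producible assembly extends to a terminal one. A system is directed if and only if all its finite producible assemblies agree. In a directed system the union of two producible assemblies is producible, since one can grow the first and then the missing tiles of the second.

\subsection{Building a shape at scale}

Fix a scale $m\ge1$. We call locations of the unscaled plane \emph{points} and locations of the scaled plane \emph{cells}. The \emph{block} of a point $(x,y)$ is the set of cells $(mx+i,my+j)$ with $0\le i,j<m$. Distances between points are measured in the maximum norm.

\begin{definition}
An assembly is an \emph{$(m,r)$-copy} of $X$ if, for the set $Y$ of points whose blocks contain a tile, every point of $Y$ is within distance $r$ of $X$ and every point of $X$ is within distance $r$ of $Y$. A system \emph{$(m,r)$-builds} $X$ if all its terminal assemblies are $(m,r)$-copies of $X$.
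\end{definition}

An assembly at finite Hausdorff distance from the $m$-fold magnification of $X$ is an $(m,r)$-copy for some $r$.

\subsection{Intrinsic universality}

We need only one consequence of the definition of simulation in \cite{IUSA,HPR}. A simulator represents tiles by nonempty blocks, may put other tiles only in neighboring blocks, and maps terminal assemblies to terminal assemblies. Hence, if $\calT$ strictly self-assembles $X$, then any system simulating $\calT$ at scale $m$ also $(m,1)$-builds $X$. By \cite{IUSA}, there is one tile set $U_0$ such that every system is simulated, at some scale, by a temperature-2 system with tile set $U_0$.

\section{Directed Systems are not Universal for Shapes}\label{sec:main}

\begin{theorem}\label{thm:infty}
There is a temperature-2 system $\calT_\infty$ with a single seed tile that strictly self-assembles a shape $X_\infty\subseteq\Z^2$ such that, for all $m\ge1$ and $r\ge0$, no directed system $(m,r)$-builds $X_\infty$.
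\end{theorem}

\begin{theorem}\label{thm:k}
For every $k\ge2$ there is a directed temperature-2 system $\calT_k$, with a single seed tile and $O(k)$ tile types, whose shape $X_k\subseteq\Z^2$ has the following property. For all $m\ge1$, every directed system that $(m,1)$-builds $X_k$ has at least $k$ tile types.
\end{theorem}

Both lower bounds allow any finite seed and any temperature. Theorem~\ref{thm:k} is tight up to a constant factor. Unlike Theorem~\ref{thm:infty}, it is claimed only for the error $r=1$ that simulation permits.

\begin{corollary}
For every tile set $U$ there is a directed system whose shape is not $(m,1)$-built, for any $m$, by a directed system with tile set $U$. The same shape is $(m,1)$-built, for some $m$, by a system with tile set $U_0$.
\end{corollary}

\begin{proof}
Take $\calT_k$ with $k=|U|+1$.
\end{proof}

Because the seed is arbitrary, the theorems also say how much nondeterminism is needed.

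\begin{corollary}
A system that $(m,r)$-builds $X_\infty$, or that $(m,1)$-builds $X_k$ with fewer than $k$ tile types, has $2^{\aleph_0}$ terminal assemblies.
\end{corollary}

\begin{proof}
Replacing the seed by any finite producible assembly gives a system that still builds the shape, and which is therefore not directed. So every finite producible assembly grows into two finite assemblies that disagree. Iterating gives an infinite binary tree of assemblies. The unions along its branches are producible and pairwise disagree, and each extends to a terminal assembly.
\end{proof}

\section{Overview of the Systems $\calT_k$ and $\calT_\infty$}\label{sec:ov-sys}

Each system grows eastward forever, producing a sequence of \emph{chains}. A chain is a line of \emph{rooms}. A room (Figure~\ref{fig:room}) consists of a \emph{base} and five \emph{towers} $P_1,\dots,P_5$.

Towers $P_2$ and $P_4$ each launch a \emph{ray}, a line of identical tiles that grows north. A ray either hits an overhang of the neighboring tower or misses it and grows forever. If ray 1 hits, then $P_2$ and $P_3$ each grow a \emph{finger} into the alley between them. If these two towers have equal heights, the fingers cooperate to raise a \emph{flag}. If ray 2 hits the $c$th of $k$ targets, then a \emph{band} grows west and lowers \emph{arm} $c$ into the alley. The arm passes the level of the higher finger, and only below that level does its shape reveal $c$. No room has both a flag and an arm.

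\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\draw[fill=black!10] (0,-1.4) rectangle (14.7,-0.3);
\node at (7,-0.85) {base};
\foreach \x in {0.05,1.5,1.95,3.05,4.3,4.95,6.05,7.6,7.95,9.05,10.4,10.95,12.05,13.5,13.95}
  \draw[very thick] (\x,-0.3)--(\x,0);
\foreach \y in {-0.35,-1.05,-1.35}{
  \draw[very thick] (-0.3,\y)--(0,\y); \draw[very thick] (14.7,\y)--(15,\y);}
\foreach \x in {2,5,8,11,14} \draw[fill=black!10] (\x,0.7) rectangle (\x+1,0.9);
\draw[fill=black!10] (0,0)--(2,0)--(2,4.8)--(4.2,4.8)--(4.2,5.5)--(0,5.5)--cycle;
\draw[fill=black!10] (3,0) rectangle (5,3.2);
\draw[fill=black!10] (6,0) rectangle (8,2.2);
\draw[fill=black!10] (9,0) rectangle (11,1.5);
\draw[fill=black!10] (12,0)--(14,0)--(14,5.5)--(9.5,5.5)--(9.5,4.2)--(12,4.2)--cycle;
\foreach \i/\x in {1/1,2/4,3/7,4/10,5/13} \node at (\x,0.6) {$P_\i$};
\draw[thick,->] (3.8,3.2)--(3.8,4.8) node[midway,left] {ray 1};
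\draw[thick,->] (10.4,1.5)--(10.4,4.2) node[midway,right] {ray 2};
\draw[fill=black!30] (5.3,3.7) rectangle (10.35,4.2);
\node at (7.8,3.95) {band};
\draw[very thick] (5.5,3.7)--(5.5,2.7)--(5.75,2.7) node[right] {arm $c$};
\draw[very thick] (5,3.1)--(5.42,3.1);
\draw[very thick] (6,2.1)--(5.58,2.1);
\end{tikzpicture}
\caption{A room in state $\sW_c$, not to scale. Both rays hit. The arm passes the west finger, and the east finger is far below it. The short thick lines around the base are necks.}
\label{fig:room}
\end{figure}

What happens in a room is called its \emph{state}, and there is a chain for every word of states. The information is divided on purpose. A base holds the whole word, but all bases of a chain have the same shape, so nothing in that shape says which letter is its own. A tower is told which room it is in, but only its own position in the comparisons that determine the state. Bases pass numbers by the spacing of a bounded number of narrow \emph{necks}, so another system with the same shape can add only a bounded amount of information to them.

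In $\calT_k$ the arm is a line that passes between the two possible fingertips, carrying $c$ in its tile type, and there are no races. In $\calT_\infty$ the number $k$ is unbounded. There the arm and fingers are wide and overlap, and they race for the territory they share.

\section{Overview of Impossibility of Directed Assembly}\label{sec:ov-proof}

Suppose that a directed system with tile set $U$ builds the shape. It can pass only boundedly many tiles through a neck, so seen from outside each base or tower behaves in one of finitely many ways. Two Ramsey theorems then give a family of chains, one for each state, in which corresponding parts behave identically. The chains differ in the state of a fixed set of rooms. Growth seen in one of these chains can be replayed in another until its parts physically meet.

This has two consequences. First, the two fingers grow in the same way whether or not they are aligned. When aligned they must interact to raise the flag, so their tile configurations $A$ and $B$ leave a gap of at most one cell. Second, the fingers cannot wait for the arm, because ray 2 might never hit. Nor can the arm wait for the fingers. So the configuration $V_c$ of arm $c$ can appear without the fingers, and each of $A$ and $B$ can appear without the arm. Directedness makes $V_c$ agree with both $A$ and $B$.

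The arm must therefore cross a wall whose tiles are prescribed, apart from one cell. It could try to signal $c$ by which tiles of the wall it builds, or by when it builds them. Planarity rules this out. The tile in the gap must then determine $c$, and so $|U|\ge k$.

\section{Details of the Systems $\calT_k$ and $\calT_\infty$}\label{sec:sys}

\subsection{Parameters and states}

Write $[N]=\{1,\dots,N\}$. A chain is described by a tuple $(k,n,N,S,\omega)$. Here $k\ge2$, $n$ is the number of rooms, $S=(S_1,\dots,S_n)$ is a list of sets
\[
S_\rho=\{S_\rho(0)<S_\rho(1)<\dots<S_\rho(k)\}\subseteq[N],
\]
and $\omega$ is a word of length $n$ over the alphabet $\Sigma_k$ of states in Table~\ref{tab:states}. If the state $\omega_\rho$ has indices $(j_1,\dots,j_4)$, put $s^i_\rho=S_\rho(j_i)$. This defines strings $s^1,\dots,s^4\in[N]^n$. The system $\calT_\infty$ builds one chain for every such tuple, and $\calT_k$ builds one for every tuple with the given $k$.

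\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|l|}\hline
State & Indices & Ray 1 & Ray 2 & Present at the site\\\hline
$\sM$ & $(2,2,2,0)$ & hits & misses & both fingers, flag\\
$\sW_0$ & $(2,2,1,0)$ & hits & misses & west finger\\
$\sW_c$ & $(2,2,1,c)$ & hits & hits target $c$ & west finger, arm $c$\\
$\sE_c$ & $(1,1,2,c)$ & hits & hits target $c$ & east finger, arm $c$\\
$\sZ_c$ & $(0,2,2,c)$ & misses & hits target $c$ & arm $c$\\\hline
\end{tabular}
\caption{The states, with $1\le c\le k$. The last three columns follow from the geometry below.}
\label{tab:states}
\end{table}

Let $d=2$ in $\calT_k$ and $d=2k$ in $\calT_\infty$, and put
\[
u=4d,\qquad w=4ku,\qquad g=4w+3,\qquad L=(2N+4)\ell ,
\]
where $\ell$ is chosen as follows. The input of a base is $(k,n,N,S,\omega)$, that of $P_i$ for $i\le4$ is $(k,n,N,i,s^i)$, and that of $P_5$ is $(k,n,N,5,S)$. Code inputs as positive integers in a standard way, and let $K=K(k,n,N)\ge k+n+N$ be an easily computed bound on these codes. Every computation below takes time polynomial in $K$ and $\log\ell$. We take $\ell=2^{K+C_0}$, with the constant $C_0$ so large that $\ell/100$ exceeds these running times, $uK$, and $w+n$. Thus $\ell$ and $L$ depend only on $k,n,N$.

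\subsection{Components used}

The systems are made of three standard temperature-2 components \cite{RotWin00,SolWin07,LLPS}.
\begin{itemize}
\item A \emph{rectangle} grows in zig-zag order from one of its sides, running a Turing machine and counters on separate tracks. It can read marks on tiles that border it, stop at a computed length, and write computed marks on its other sides. With a diagonal signal it can form an exact square and turn its data through a right angle. A marked part of a side can start another rectangle.
\item A \emph{lining} is a path of thickness one that follows a surface, binding cooperatively to its previous tile and to the surface. It therefore waits for the surface. It can read and copy marks, and it turns or stops at them.
\item A \emph{line} repeats one tile type with strength-2 glues until it is blocked. We start a line only after the tile that is to block it, if any, has been placed.
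\end{itemize}

A number $z$ is passed to a new rectangle across a gap of width $u$ as follows. The sender grows three $u\times u$ squares, the \emph{necks}, across the gap. One is at each end of the side to be built, and the remaining one is at distance $2uz$ from the last. A lining goes around the three necks in order, and its parts along their far sides lie in the receiver's first row or column. The second and third of these parts each start a line back toward the preceding one. This completes the receiver's side, from which it reads $u$ and $z$. The glues may carry a few further bits without affecting the shape.

\subsection{Planter and bases}

The \emph{planter} is a zig-zag computation that grows east with a level top edge, deepening as needed. It computes the next tuple in a fixed enumeration and passes it through three necks to the first base of a chain.

A base is a rectangle of height $L$ and width $5(L+g)-u$, grown eastward. Through fifteen necks on its north side it passes inputs to its five towers. These have width $L$, are separated by gaps of width $g$, and begin above its west end. The lining then waits for one bit, which $P_5$ sends down its east side, saying whether this is the last room. After that, the base passes its own input east through three necks. The receiver is another base or, after the last room, a new planter. The bases of a chain, with their necks, are translates of each other as sets of points.

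\subsection{Towers}

Towers grow northward. Heights are measured from their bottom row, and an \emph{offset} over a tower is measured from its west side. Consecutive towers of a chain, including those in different rooms, are joined by a \emph{bridge}, a rectangle in rows $L$ to $L+5n+g$. The bridge tells the next tower its position in the chain, in unary. The first tower is told that it is first by a bit from the planter. So a tower in room $\rho$ can compute $s^i_\rho$ or $S_\rho$. It takes the following shape.
\begin{itemize}
\item $P_1$ reaches height $7L$. It has an overhang in rows $6L$ to $7L$, extending east to offset $2\ell s^1_\rho+\ell$ over $P_2$. Its \emph{target} is on the underside at offset $2\ell s^1_\rho$.
\item $P_2$ reaches height $4L+2\ell s^2_\rho$ and launches ray 1 at offset $2\ell s^2_\rho$.
\item $P_3$ reaches height $4L+2\ell s^3_\rho$.
\item $P_4$ reaches height $2L$ and launches ray 2 at offset $2\ell s^4_\rho$.
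\item $P_5$ reaches height $7L$. Let $h=4L+2\ell S_\rho(2)$. The overhang of $P_5$ occupies rows $h+3u+\ell+2$ to $7L$ and extends west to offset $2\ell S_\rho(1)-\ell$ over $P_4$. For $1\le c\le k$, \emph{target} $c$ is on the underside at offset $2\ell S_\rho(c)$.
\end{itemize}

\subsection{Rays}

When an overhang is complete, a lining starts at its tip and runs along the underside, down the tower, over the bridge, and up the neighboring tower to the launching point. There it starts the ray, a line growing north. By Table~\ref{tab:states}, a ray either hits the lining at a target, or passes the overhang at distance at least $\ell$ and grows forever. A hit is detected by a tile that binds both to the side of the ray and to a marked tile of the lining.

If ray 1 hits, a lining runs down its east side, along the top and down the east side of $P_2$, over the bridge, and up the west side of $P_3$. It starts a finger at the top of each of these two sides.

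If ray 2 hits target $c$, a rectangle, the \emph{band}, grows west from the ray in rows $h+3u+1$ to $h+3u+\ell$. It reads $c$, $u$, $w$ and its own length from the $\ell$ lining tiles west of the target, where $P_5$ has written them. It stops $w$ columns beyond the middle of the alley between $P_2$ and $P_3$, and starts arm $c$.

\subsection{The site}

Use coordinates in which $x=0$ is the middle column of the alley and $y=0$ is height $h$. The two towers lie in $|x|\ge2w+2$ and their linings in $|x|=2w+1$. The \emph{window} is the rectangle
\[
|x|\le 2w+1-d,\qquad -3w\le y\le 2u .
\]
We describe the fingers of towers whose top is at height $h$, and say that these fingers are \emph{at the site}. If a tower is lower by $\delta_\rho=2\ell(S_\rho(2)-S_\rho(1))$, its finger is lower by the same amount. The \emph{lower window} is the window moved down by $\delta_\rho$.

\paragraph{The site in $\calT_k$.}
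The fingers are the segments $-2w\le x\le-1$ and $1\le x\le2w$ of row $-1$. If both are at the site, a tile binds between them and grows the flag, the segment $-1\le y<u$ of column $0$. Arm $c$ runs down column $0$ from $y=3u$ to $y=-2uc$, and then east to the point $o_c=(u,-2uc)$. The fingers and the flag have one tile type per point. The arms are suffixes of a single path of $O(k)$ tile types, which the band enters at the right place by decoding $c$ with $O(k)$ further types.

\paragraph{The site in $\calT_\infty$.}
The fingers are $[-2w,-1]\times[-w,-1]$ and $[1,2w]\times[-w,-1]$. Each consists of an \emph{outer} and an \emph{inner} $w\times w$ square. The flag consists of $(0,-1)$, $(0,0)$ and $[-u,-1]\times[0,u-1]$. Arm $c$ is
\[
\bigl([-w,w]\times[-2w,3u]\bigr)\ \cup\ \bigl([2uc,2uc+u-1]\times[-2w-u,-2w-1]\bigr),
\]
and $o_c=(2uc,-2w-u)$. The arm contains both inner squares.

A finger first grows its outer square, taking $u$ and $w$ from marks on its tower. The arm first grows its \emph{head}, the part with $y\ge0$, and displays $c$ and $u$ above each inner square. The outer square and the head each present a strength-2 glue to the corner $(\pm w,-1)$ of the inner square, so two tile types may compete for that corner. The winner starts a lining along its own structure and grows the whole inner square from it. The loser grows nothing there.

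If both inner squares are grown by fingers, a tile binds between them at $(0,-1)$ and grows the flag. This happens exactly in state $\sM$, where there is no arm.

When there is an arm, at most one finger is at the site, so the arm wins at least one inner square. It copies its data to the bottom of each square it wins. A single tile type fills the points $(0,y)$ with $-w<y<0$, binding to the tile above it and to a square won by the arm. Each such square presents a strength-2 glue to $(0,-w)$, which is a third possible race. The winner grows the $w\times w$ square under its own inner square, and from there the rest of the arm. The loser grows nothing.

\medskip
The following can be read from the coordinates, in both systems.

\begin{observation}\label{obs:site}
Let $r<d$.
\begin{enumerate}
\item A point of the window within distance $r$ of the shape is within distance $r$ of a finger, flag or arm at the site. In state $\sW_0$ the same holds for the lower window and the east finger.
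\item The $r$-neighborhoods of the west finger, the east finger and an arm meet the boundary of the window only in its west, east and north side respectively, away from the corners. That of a finger is far from the opposite side. That of the flag does not meet the boundary.
\item The flag has a point at distance at least $u$ from both fingers. The point $o_c$ is at least $u$ rows below the fingers, at distance at least $u$ from every other arm, and at distance more than $r$ from the boundary of the window.
\end{enumerate}
\end{observation}

\subsection{$\calT_k$ is directed and $\calT_\infty$ has a unique shape}

Give each of the finitely many kinds of component its own tile types. The tiles of a rectangle or lining are determined by the tiles to which it binds. A line ends at a tile that was placed before it started, or never ends. In $\calT_k$, different components occupy different points, because no state has both a flag and an arm. By induction on attachments each point can receive only one tile type, so $\calT_k$ is directed. Outside the sites it uses a fixed tile set and $O(\log k)$ types that write $k$ next to the seed, so it has $O(k)$ tile types in all.

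In $\calT_\infty$ all parameters are carried as data, so the tile set is finite. The only choices are the three races at a site. Every outcome fills the union of the fingers, flag and arm listed for that state, and nothing outside the site depends on the outcome. So $\calT_\infty$ strictly self-assembles a shape $X_\infty$.

\section{Details of Impossibility of Directed Assembly}\label{sec:proof}

Let $X$ be $X_k$ or $X_\infty$. Let $\calS=(U,\sigma,\tau)$ be a directed system whose terminal assembly $\alpha$ is an $(m,r)$-copy of $X$. We consider the chains with one fixed value of $k$, assume that $r<d$ for them, and prove
\begin{equation}\label{eq:goal}
|U|\ge k .
\end{equation}
For $X_k$ we have $r=1$ and $d=2$, so \eqref{eq:goal} gives Theorem~\ref{thm:k}. For $X_\infty$ we may choose $k>\max(|U|,r)$, and then \eqref{eq:goal} is a contradiction that proves Theorem~\ref{thm:infty}. When we speak of $\alpha$, a set of points stands for the union of its blocks.

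\subsection{Modules and their types}\label{sec:modules}

In a sequence of tile placements at distinct cells, a placement is \emph{legal} if it is a tile of $\sigma$, or if its cell is outside $\sigma$ and it binds to earlier tiles with strength at least $\tau$. A \emph{history} is a finite sequence of legal placements. The tiles of a history together with $\sigma$ form a producible assembly, so they belong to $\alpha$. Every finite part of $\alpha$ is contained in a history.

\begin{definition}
A \emph{module} is a set $I$ of \emph{interior} cells with a finite list of \emph{contact} cells outside $I$. A \emph{run} is a finite sequence of placements at distinct interior and contact cells in which the interior placements are legal; the contact placements are arbitrary. Its \emph{movie} lists the contact placements in order, giving for each the index of the cell, the tile type, and the sides on which it binds to earlier interior tiles. The \emph{type} of the module is the set of movies of its runs.
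\end{definition}

With $b$ contact cells there are at most $(16b|U|+1)^b$ movies. So the number of possible types is bounded in terms of $b$ and $|U|$. Among modules that avoid the seed, the type is invariant under translation.

\begin{definition}
A \emph{decomposition} is a finite list of modules whose interiors are disjoint from each other and from all contact cells, such that every tile of $\alpha$ adjacent to the interior of a module lies in that interior or on one of its contact cells. The \emph{core} is the set of cells in no interior.

Suppose that corresponding modules of two decompositions have equal types. A \emph{splicing map} for a history is an injection $\varphi$, from the cells it uses in the first core to the second core, such that:
\begin{enumerate}
\item $\varphi(z')-\varphi(z)=z'-z$ for adjacent cells $z,z'$ in its domain;
\item a contact cell of a module goes to the corresponding contact cell of the corresponding module;
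\item either $\varphi(z)=z$, or neither $z$ nor $\varphi(z)$ is a seed cell.
\end{enumerate}
\end{definition}

Lemma~\ref{lem:splice} shows that there is then a history whose placements in the second core are exactly the images under $\varphi$ of the original core placements.

We give each chain a decomposition. Its \emph{halo} consists of the points within distance $d$ of its bases, towers, necks and bridges, together with a corridor of width $2d+1$ centered on each ray. The corridors end at height $6L-d-1$ for ray 1 and at height $3L$ for ray 2. The \emph{ports} are these segments:
\begin{itemize}
\item the cross-section of the halo at the middle of each neck and each bridge;
\item the top row of each corridor;
\item the $2d+1$ points at height $6L-d-1$ centered under the target of $P_1$, which are the top row of the corridor when ray 1 hits;
\item the west side of the window at the top of $P_2$, and the east side of the window at the top of $P_3$ (the lower window, for a low tower).
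\end{itemize}
Deleting the ports from the halo leaves a separate piece around each base and each tower. The piece around a base, or around one of $P_1,\dots,P_4$, is the interior of a module. Its contact cells are those of the ports that border it, listed in a fixed order. The \emph{outer module} has as its interior everything strictly west of the three ports that enter the chain or strictly east of the three that leave it, and has these six ports as contacts. Everything else, including each $P_5$, is core.

This is a decomposition. Linings lie within distance 1 of what they follow, and $r+1\le d$, so their $r$-neighborhoods stay in the halo, apart from the end of ray 1's lining, which lies between the corridor and $P_1$ and is covered by their pieces and common port. Fingers and the upper parts of rays approach the pieces only through ports. Bands, arms and flags are at distance more than $r+1$ from all interiors.

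\subsection{A ray cannot report that it has missed}

\begin{lemma}\label{lem:ray}
There is a number $h_0$, depending only on $U,\tau,m,d$, with the following property. Take a history and finitely many rays that miss, in a chain whose outer module contains the seed. Then there is a history that makes the same placements in the same order away from these rays, and places no tile along them more than $h_0$ rows above their launching points.
\end{lemma}

\begin{proof}
Around each ray take the half-infinite strip of width $2d+1$ that begins $d+1$ rows above the launching tower. Let its bottom row be the contacts and the rest the interior of a module. These modules form a decomposition, and all such modules are translates of one another. For each of the finitely many movies in their common type, fix one run. Let $h_0$ bound the heights reached by these runs. Apply Lemma~\ref{lem:splice} with the identity map, using the fixed runs in the strips.
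\end{proof}

\subsection{Chains that cannot be told apart}

We use two classical theorems. The \emph{Hales--Jewett theorem} \cite{HJ} says that for every finite alphabet $\Sigma$ and number of colors there is an $n$ such that every coloring of $\Sigma^n$ has a monochromatic line. A line is a family of words $\omega_x$, $x\in\Sigma$, for which there is a nonempty $J\subseteq[n]$ such that $\omega_x$ has the letter $x$ throughout $J$ and all the words agree outside $J$. The \emph{product Ramsey theorem} \cite{GRS} says that, given $n$, $q$ and a number of colors, for all large $N$ every coloring of $[N]^n$ is constant on some product of $n$ sets of size $q$.

\begin{lemma}\label{lem:ramsey}
There are $n$, $N\ge h_0$, $S$ and a line $(\omega_x)_{x\in\Sigma_k}$ such that, for the chains $C(x)$ described by $(k,n,N,S,\omega_x)$, the seed lies in the interior of each outer module and corresponding modules have equal types.
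\end{lemma}

\begin{proof}
A base has 21 ports and the outer module has 6, each of $(u+2d)m^2$ cells. So the number of pairs consisting of a base type and an outer type is bounded independently of $n$ and $N$. Choose $n$ by the Hales--Jewett theorem for this many colors and the alphabet $\Sigma_k$.

Given $k,n,N$, the module of $P_i$ in room $\rho$, for $i\le4$, is determined up to translation by $i$, $\rho$ and $s^i$. Its description makes sense for every string in $[N]^n$, and its number of contact cells does not depend on $N$. Color $s\in[N]^n$ by the list of the $4n$ types that these modules have, away from the seed, when their string is $s$. The number of colors is bounded independently of $N$. Take $N\ge h_0$ large enough to obtain a monochromatic product $S_1\times\dots\times S_n$ with $|S_\rho|=k+1$. Since the seed is finite, it lies in the outer interior for all but finitely many chains, and we take $N$ so large that this holds for all chains with parameter $N$.

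For every $\omega\in\Sigma_k^n$, the strings $s^1,\dots,s^4$ lie in the chosen product. So the types of the tower modules of the chain $(k,n,N,S,\omega)$ do not depend on $\omega$. Its bases are translates of each other and have a single type. Color $\omega$ by this type and the type of the outer module, and take a monochromatic line.
\end{proof}

Fix these chains and the set $J$ of the line. Between any two of them there is a \emph{default map}. It translates one chain onto the other, except that it sends each port of a neck to the corresponding port. Outside the rooms in $J$, the chains have the same geometry apart from the positions of the middle necks. The necks of each $P_5$ do not move at all, because its input is the same in all the chains. A port that does move is adjacent to no other core tile. So the default map meets the conditions on a splicing map, except possibly at the rays, bands and windows of rooms in $J$.

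For $\rho\in J$ we define the following restrictions of $\alpha$ in room $\rho$:
\begin{itemize}
\item $A_\rho$, to the window of $C(\sW_0)$;
\item $B_\rho$, to the lower window of $C(\sW_0)$;
\item $V_{\rho,c}$, to the window of $C(\sZ_c)$, for $1\le c\le k$.
\end{itemize}
By translation we regard them all as configurations in one rectangle $R$ of cells. By Observation~\ref{obs:site}, they lie in the $r$-neighborhoods of the west finger, the east finger and arm $c$ respectively. Order the tiles of each as they appear in some history that contains them all. A \emph{prefix} is an initial segment in this order.

\subsection{The fingers nearly touch}

\begin{claim}\label{clm:touch}
For some $\rho\in J$, a path with at most two edges joins a cell of $A_\rho$ to a cell of $B_\rho$.
\end{claim}

\begin{proof}
Suppose not. Call a tile in the window of a room $\rho\in J$ of $C(\sM)$ \emph{new} if it is a tile of neither $A_\rho$ nor $B_\rho$. Since $u>2r$, Observation~\ref{obs:site}(3) shows that $\alpha$ has a new tile near the flag. Take a history whose last tile $t$ is its only new tile.

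In each of these windows, call an earlier tile \emph{western} if it belongs to $A_\rho$ and \emph{eastern} if it belongs to $B_\rho$. Call $t$ eastern if it is adjacent to an eastern tile or lies in the east port, and western otherwise. By assumption $A_\rho$ and $B_\rho$ are disjoint and nonadjacent, and no cell is adjacent to both. Each is also far from the opposite port. Hence no western tile is adjacent to an eastern one, all tiles in the west port are western, and all tiles in the east port are eastern.

States $\sM$ and $\sW_0$ differ only in the height of $P_3$. Change the default map from $C(\sM)$ to $C(\sW_0)$ so that it sends the eastern tiles to the lower windows. By the previous paragraph this is a splicing map. Lemma~\ref{lem:splice} gives a history that puts $t$ at the same position of the window or lower window in $C(\sW_0)$. Then $t$ belongs to $A_\rho$ or $B_\rho$, a contradiction.
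\end{proof}

Fix such a $\rho$, and write $A$, $B$ and $V_c$ for its configurations.

\subsection{The arm and the fingers cannot wait for each other}

Call a configuration on $R$ \emph{$x$-reachable} if it is the restriction of some producible assembly to the window of room $\rho$ in $C(x)$.

\begin{claim}\label{clm:indep}
Let $1\le c\le k$. Every prefix of $A$ is $\sW_c$-reachable, every prefix of $B$ is $\sE_c$-reachable, and every prefix of $V_c$ is both.
\end{claim}

\begin{proof}
Take a history whose restriction to the relevant window of $C(\sW_0)$ is a given prefix of $A$ or $B$. Ray 2 misses in all rooms of $J$. By Lemma~\ref{lem:ray} and $L>h_0$, we may assume that the history uses neither the ports of these rays nor any cell along them above the ports. The default map to $C(\sW_c)$ is now a splicing map, which proves the statement about $A$.

For $B$, take the default map to $C(\sE_c)$ and change it in each room $\rho'\in J$. Send the contents of the window to the lower window, send the contents of the lower window to the window, and move the port of ray 1 west by $\delta_{\rho'}$. No other used core cell is adjacent to these three sets, and their ports go to the corresponding ports. So this is a splicing map, and it puts the prefix of $B$ in the window.

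Finally take a history whose restriction to the window of $C(\sZ_c)$ is a given prefix of $V_c$. Here ray 1 misses in all rooms of $J$, and we may likewise assume that the history stays below the ports of these rays. In these rooms the port under the target of $P_1$ and the ports on the sides of the window are farther than $r$ from $X$, so they are unused too. Ray 2, the band and the arm have the same positions in states $\sZ_c$, $\sW_c$ and $\sE_c$. So the default maps to $C(\sW_c)$ and to $C(\sE_c)$ are splicing maps.
\end{proof}

\subsection{Counting tile types}

We check the hypotheses of Lemma~\ref{lem:pinch}, taking for $\calF_c$ the $\sW_c$-reachable configurations.

A tile not on the boundary of $R$ has all its neighbors in $R$. So Observation~\ref{obs:site}(2) shows that $A$, $B$ and $V_c$ are grown from the west, east and north respectively. Because $\alpha$ is terminal, no tile can attach to $A$ or to $B$ within $R$. With Claim~\ref{clm:touch}, this gives hypothesis (1).

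Since $\calS$ is directed, any two $x$-reachable configurations agree and their union is $x$-reachable. Attaching a tile within $R$ also preserves reachability. With Claim~\ref{clm:indep}, this gives hypotheses (2) and (3).

Let $z_c$ be a cell of $V_c$ whose block is within distance $r$ of $o_c$. By Observation~\ref{obs:site} and $u>2r$, it is in a lower row than every cell of $A$ and $B$, and $\alpha$ leaves it empty in $C(\sW_{c'})$ for $c'\ne c$. This is hypothesis (4).

Lemma~\ref{lem:pinch} now gives $|U|\ge k$, which proves \eqref{eq:goal} and Theorems~\ref{thm:infty} and~\ref{thm:k}. \qed

\section{Technical Lemmas}\label{sec:tech}

\subsection{Splicing}

\begin{lemma}\label{lem:splice}
Let two decompositions have corresponding modules of equal types, and let $\varphi$ be a splicing map for a history $H$. Then there is a history whose placements in the second core are exactly the images under $\varphi$ of the core placements of $H$, in the same order. In each module of the second decomposition, its interior placements may be taken from any run that has the movie of $H$ on the corresponding module.
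\end{lemma}

\begin{proof}
By the definition of a decomposition, the restriction of $H$ to a module is a run. In the corresponding module, choose a run with the same movie. Go through the core placements of $H$ in order and make their images. Just before making the image of a contact placement, make all remaining interior placements that precede it in the chosen runs containing it.

The cells used are distinct, since the interiors are disjoint and $\varphi$ injects into the core. An interior placement is legal because everything before it in its run has been placed. Consider the image of a core tile that is not a seed tile. If the original bound on some side to an earlier core tile, the image does so by condition 1 on $\varphi$. If the original bound on some side to an earlier interior tile, it was a contact placement of that module, and the side is recorded in the movie. So the image binds on that side too. The image has the same tile type and therefore binds with at least the same total strength. Condition 3 takes care of the seed.
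\end{proof}

\subsection{Only one tile passes through a pinch}

Let $R$ be a rectangle of cells, and fix $U$ and $\tau$. A configuration in $R$, with an order on its tiles, is \emph{grown from} a side of $R$ if it has no tile on the other three sides and each of its tiles either lies on that side or binds to earlier tiles with strength at least $\tau$. Each of its cells is then joined to that side by a path within it. All attachments and paths below are within $R$.

\begin{lemma}\label{lem:pinch}
Let $k\ge2$. Let $A$ be grown from the west, $B$ from the east, and $V_1,\dots,V_k$ from the north. Let $\calF_1,\dots,\calF_k$ be families of configurations in $R$. Assume the following.
\begin{enumerate}
\item No tile can attach to $A$, and none can attach to $B$. A path with at most two edges joins a cell of $A$ to a cell of $B$.
\item Each $V_c$ agrees with $A$ and with $B$.
\item $\calF_c$ contains all prefixes of $A$ and of $V_c$. Its members agree with each other, and it is closed under unions and under attaching a tile.
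\item $V_c$ has a cell $z_c$, in a lower row than all cells of $A$ and $B$, that is empty in every member of $\calF_{c'}$ for $c'\ne c$.
\end{enumerate}
Then $|U|\ge k$.
\end{lemma}

Note that $A$ and $B$ need not agree with each other.

\begin{proof}
\emph{The wall.} Replace $A$ by its longest prefix that shares no cell with $B$. We distinguish two cases.

In the \emph{closed case}, every path from the south side to the north side meets $A$ or $B$. Let the \emph{wall} be the cells of $A$ and $B$. This case holds whenever $A$ is adjacent to $B$, since their cells then contain a path from west to east. In particular it holds if $A$ was shortened.

In the \emph{open case}, fix a simple path from the south side to the north side that avoids $A$ and $B$. Now $A$ is unchanged and not adjacent to $B$. So there is a \emph{gap}, a cell outside both that is adjacent to both. Each gap completes a path from west to east, and therefore lies on every south--north path that avoids $A$ and $B$. Let $p$ be the first gap on the fixed path, and let the wall consist of $p$ and the cells of $A$ and $B$.

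In both cases let $\Omega$ be the set of cells that can be reached from the south side without meeting the wall. It contains every $z_c$ and does not meet the north side. Every cell outside $\Omega$ and adjacent to it is in the wall.

In the open case $\Omega$ contains no gap. Otherwise we could walk to that gap within $\Omega$ and continue along the fixed path, avoiding $p$. The first tile of $V_c$ in $\Omega$ binds only to tiles on the wall, and it is not adjacent to both $A$ and $B$. By (1) and (2), it cannot attach using only tiles on $A$, or only tiles on $B$. Hence
\begin{equation}\label{eq:p}
\text{in the open case, $V_c$ fills $p$ before it fills any cell of $\Omega$.}
\end{equation}

Suppose that $|U|<k$. Choose two of the configurations $V_c$, with the same tile at $p$ if we are in the open case, and rename their indices $0$ and $1$.

\medskip
\emph{Growing the two arms together.} Consider quadruples $(\gamma_0,\gamma_1,\beta_0,\beta_1)$ in which, for $i=0,1$, $\gamma_i$ is a prefix of $V_i$, $\beta_i\in\calF_i$, and
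\[
\beta_i=A\ \cup\ \gamma_i\ \cup\ (\gamma_{1-i}|_\Omega)\ \cup\ (\text{some tiles of }B).
\]
One such quadruple is $(\emptyset,\emptyset,A,A)$. Choose one with the largest total number of tiles. It has the following properties.
\begin{itemize}
\item $\beta_0$ and $\beta_1$ have the same restriction to $\Omega$.
\item Each $\beta_i$ agrees with $B$, by (2). No further tile of $B$ can attach to it, by maximality.
\item $\gamma_i\ne V_i$, since otherwise $\beta_{1-i}$ would fill $z_i$, contrary to (4).
\end{itemize}

Let $t_i$ be the next tile of $V_i$ after $\gamma_i$, and $q_i$ its cell. By (3), $\beta_i$ agrees with $t_i$ and $\beta_i\cup\{t_i\}\in\calF_i$. If $q_i\notin\Omega$, we could add $t_i$ to $\gamma_i$ and $\beta_i$. The same holds if $q_i\in\Omega$ is filled in $\beta_{1-i}$, because the tile there is also in $\beta_i$ and so equals $t_i$. If $t_i$ could attach to $\beta_{1-i}$, we could add it to all three. By maximality, then, $q_i$ is a cell of $\Omega$ that is empty in $\beta_{1-i}$, and $t_i$ cannot attach to $\beta_{1-i}$.

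But $t_i$ can attach to $\gamma_i$. So some tile of $\gamma_i$, at a cell $b_i$ adjacent to $q_i$, is missing from $\beta_{1-i}$. The cell $b_i$ is not in $\Omega$, by the form of $\beta_{1-i}$, and not in $A$, by (2). In the open case it is not $p$ either: both $q_0$ and $q_1$ are in $\Omega$, so by \eqref{eq:p} both prefixes already contain the common tile at $p$. Thus, for $i=0,1$,
\[
b_i\text{ is a cell of }B\text{, adjacent to }\Omega\text{, filled in }\gamma_i\text{, and empty in }\beta_{1-i}.
\]
Each arm has reached a place on the southern edge of $B$ that the other has not. We show that this cannot happen in the plane.

\medskip
\emph{Three paths from $b_i$.} First, there is a path $\mu_i$ from $b_i$ to the south side whose other cells lie in $\Omega$.

Second, there is a path $\lambda_i$ from $b_i$ to the east side through cells of $B$ that are empty in $\beta_{1-i}$. Indeed, take such a cell that is not on the east side. Its tile in $B$ cannot attach to $\beta_{1-i}$, so one of its earlier neighbors in $B$ is also empty in $\beta_{1-i}$. Move to that neighbor and repeat.

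Third, there is a path $\pi_i$ from $b_i$ to the north or west side that avoids $\Omega$ and meets $B$ only in cells of $\gamma_i$. To find it, let $Q$ be the component of $b_i$ among the cells common to $B$ and $\gamma_i$. Suppose that every cell of $\gamma_i$ outside $Q$ and adjacent to it were in $\Omega$. The tiles at those cells are in $\beta_{1-i}$, and no further tile of $B$ can attach to $\beta_{1-i}$. By induction along $\gamma_i$, all of $Q$ would be filled in $\beta_{1-i}$, which is false for $b_i$. So some cell of $\gamma_i$ adjacent to $Q$ lies outside $B\cup\Omega$. Let $D$ be its component in $R\setminus(B\cup\Omega)$.

We claim that $D$ meets $A$ or the north side. If not, then $D$ does not contain $p$, which is adjacent to $A$. So $D$ misses the wall and is not adjacent to $\Omega$. All neighbors of $D$ outside $D$ are then in $B$. By (2), the first tile of $V_i$ in $D$ can attach to $B$, contrary to (1). This proves the claim. Since $A$ is disjoint from $B\cup\Omega$ and each of its cells is joined within it to the west side, $Q\cup D$ contains the required path $\pi_i$.

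These descriptions, with $\gamma_i\subseteq\beta_i$, give for $i=0,1$
\begin{equation}\label{eq:disjoint}
\pi_i\cap\lambda_{1-i}=\emptyset,\qquad \pi_i\cap\mu_{1-i}=\emptyset,\qquad \lambda_i\cap\mu_{1-i}=\emptyset .
\end{equation}
For the first two, the cells of $B$ on $\pi_i$ are filled in $\beta_i$, while those on $\lambda_{1-i}$ and $\mu_{1-i}$ are empty in it. For the third, $b_{1-i}$ is filled in $\beta_{1-i}$, while the cells of $\lambda_i$ are empty in it.

\medskip
\emph{A contradiction.} Add four vertices outside the grid graph of $R$. Join $v_1$ to the cells of the north and west sides, $v_2$ to those of the east side, $v_3$ to those of the south side, and $v_*$ to $v_1,v_2,v_3$. The resulting graph is planar. Extend $\pi_i$, $\lambda_i$ and $\mu_i$ to $v_1$, $v_2$ and $v_3$ respectively. With the three edges at $v_*$, these paths define a continuous map into the plane of the graph $K_{3,3}$ with parts $\{b_0,b_1,v_*\}$ and $\{v_1,v_2,v_3\}$. By \eqref{eq:disjoint}, edges without a common endpoint have disjoint images. But under every continuous map of $K_{3,3}$ into the plane, some two edges without a common endpoint have intersecting images \cite{vK,Tutte}. This contradiction proves that $|U|\ge k$.
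\end{proof}

\end{document}
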